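\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\g{\mathfrak g}
\newcommand\n{\mathfrak n}
\newcommand\fl{\mathfrak l}
\newcommand\s{\mathfrak s}
\newcommand\fk{\mathfrak k}
\newcommand\fu{\mathfrak u}
\newcommand\m{\mathfrak m}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\D{\mathcal D}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cV{\mathcal V}
\newcommand\Om{\mathbb O_{\min}}
\newcommand\vac{\mathbf 1}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Spec{Spec}

\begin{document}
\title[Pure spinors and a collapsing level]{Chiral differential operators on pure spinors and affine vertex algebras at a collapsing level}
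\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, in all conformal weights, the cohomology of the sheaf of chiral
differential operators on the cone of ten-dimensional pure spinors, that is,
the space of states of the curved $\beta\gamma$ system of the pure spinor
superstring. It lives in degrees $0,3,7,10$, and in each of them it is an
irreducible $\widehat{E}_6$-module of level $-3$. The vertex algebra of global
sections is $V_{-3}(E_6)$. The same holds for the cones over $Gr(2,4)$ and over
the Cayley plane, with $V_{-2}(D_4)$ and $V_{-4}(E_7)$. This proves predictions
of Aisaka--Arroyo--Berkovits--Nekrasov and of Eager--Lockhart--Sharpe. As an
application, we prove a closed formula for the pure spinor partition function.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $Y$ be a smooth variety. A sheaf of \emph{chiral differential operators}
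(CDO) on $Y$ is a sheaf $\D=\bigoplus_{n\ge0}\D_n$ of vertex algebras with
$\D_0=\cO_Y$ which is locally a $\beta\gamma$ system in the coordinates of $Y$
\cite{MSV}, \cite{GMS}. Its cohomology $H^*(Y,\D)$ is the space of states of the
curved $\beta\gamma$ system with target $Y$ \cite{W}, \cite{N}.

The example of greatest interest in physics is the $11$-dimensional cone $Y$ of
nonzero pure spinors of $so(10)$, which is the target of the ghosts in
Berkovits' covariant quantization of the superstring \cite{Be}. Nekrasov showed
that the obstructions to the existence of $\D$ vanish on this cone \cite{N}.
Since $\D_n$ is built from tensors of degree up to $n$, a direct computation of
its cohomology is feasible only for small $n$.

Aisaka, Arroyo, Berkovits and Nekrasov \cite{AABN} computed the partition
function through the fifth mass level. They found fermionic states from the
second level on, and argued that all states come from $H^0$ and $H^3$, up to
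Serre duality. Eager, Lockhart and Sharpe \cite{ELS} then discovered that this
series matches a difference of two characters of $\widehat E_6$ of level $-3$.
They proposed that the states form the corresponding modules, and that the cones
over $Gr(2,4)$ and over the Cayley plane are related in the same way to
$\widehat D_4$ and $\widehat E_7$. A different model, based on local cohomology
of the singular cone, was studied by Movshev \cite{Mo}. To our knowledge, neither
the vanishing of the remaining cohomology nor the identification of the modules
has been proved.

In this paper we prove both, for the three cones at once. Let $\g$ be of type
$D_4$, $E_6$ or $E_7$, and put
$$
m=\frac{h^\vee}{6}\in\{1,2,3\},\qquad k=-m-1 .
$$
A minuscule fundamental weight $\varpi$ defines a grading
$\g=\n_-\oplus\fl\oplus\n$. Let $Y$ be the intersection of $\n_-$ with the
minimal nilpotent orbit. These are the three cones above, and pure spinors
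correspond to $m=2$. Denote by $L(\mu)$ the irreducible $\widehat\g$-module of
level $k$ whose top has highest weight $\mu$, and by $\sigma$ the spectral flow
along $\varpi$, defined in \eqref{flow}. Our main result is the following.

\begin{theorem}\label{main}
Up to isomorphism, $Y$ carries exactly one CDO $\D$ whose isomorphism class is
invariant under dilations. There is an isomorphism of vertex algebras
$$
H^0(Y,\D)\simeq V_k(\g),
$$
and there are isomorphisms of $\widehat\g$-modules
$$
\sigma H^{2m-1}(Y,\D)\simeq\sigma H^{4m-1}(Y,\D)\simeq L(0),\qquad
\sigma H^{6m-2}(Y,\D)\simeq L(k\varpi).
$$
All other cohomology groups of $\D$ vanish.
\end{theorem}

The proof rests on two ideas of Adamovi\'c, Kac, M\"oseneder Frajria, Papi and
Per\v se \cite{AKMPP}. The first is the \emph{collapse} of the simple minimal
$W$-algebra. At our level one has $W_k(\g,\theta)=\C\vac$
\cite[Proposition 3.4]{AKMPP}; see also \cite{AM}. We deduce that the
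localization of $V_k(\g)$ over $Y$ contains nothing besides a $\beta\gamma$
system, so that it is $\D$ (Section \ref{loc}).

The second idea, used in \cite[Section 4 and Lemma 5.1]{AKMPP}, is that a vector
must vanish if its conformal weight differs from the value prescribed by a
Casimir operator. Together with the classification of $V_k(\g)$-modules by
Arakawa and Moreau \cite{AM}, this shows that the higher cohomology is
controlled by the two conformal weights $0$ and $m$. A second comparison of
Casimir eigenvalues leaves just two homogeneous bundles to be examined in weight
$m$ (Section \ref{coh}).

Some ingredients have precedents. Free field realizations of $V_k(\g)$ on one
chart are given in \cite{BMR} and, for the present cones, in \cite{ELS}. The
analogous statement for ordinary differential operators and the Joseph ideal is
due to Levasseur, Smith and Stafford \cite{LSS}. The cohomology of CDOs on flag
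varieties was computed by means of affine Lie algebras in \cite{AMa}.

In Section \ref{pf} we apply Theorem \ref{main} to the partition function
$Z=\ch H^0-\ch H^3$ of pure spinors. Here $q$ counts the conformal weight, $t$
counts the ghost number, and $e^\mu$ records the weights of $so(10)$. Let $Q$ be
the root lattice of $so(10)$, let $\eta=\frac12(1,1,1,1,1)$, and set
$$
\varphi=\prod_{j\ge1}(1-q^j),\qquad
\vartheta(y)=\prod_{j\ge0}(1-yq^j)(1-y^{-1}q^{j+1}).
$$

\begin{theorem}\label{formula}
Let $\epsilon(n)=1,0,-1$ for $n\equiv0,1,2 \pmod 3$ respectively. Then
\begin{equation}\label{closed}
Z\cdot\prod_\mu\vartheta(te^\mu)=\frac1{\varphi^6}\sum_{n\in\Z}\epsilon(n)\,t^n
q^{n(n-8)/24}\sum_{x\in n\eta+Q}q^{(x|x)/2}e^x,
\end{equation}
where $\mu$ runs over the $16$ weights of the spinor representation with highest
weight $\eta$.
\end{theorem}

The right hand side is essentially a difference of two level one characters of
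$\widehat E_6$. An expression of this kind was proposed in \cite{ELS}; our
contribution is its proof to all orders. We treat only the ghost system, and we
make no claim about the BRST cohomology obtained by coupling it to matter fields.

\vskip8pt
{\bf Notation.} We work over $\C$. The invariant form on $\g$ satisfies
$(\theta|\theta)=2$ for the highest root $\theta$, and it is used to identify
$\g$ with $\g^*$. We write $V=V_k(\g)$ for the simple affine vertex algebra. For
a vertex algebra $A$, we write $R_A=A/C_2(A)$ for Zhu's $C_2$-algebra.

\section{Three cones and three affine vertex algebras}\label{setup}

The subspaces $\n_-,\fl,\n$ are the eigenspaces of $\ad\varpi$ with eigenvalues
$-1,0,1$. Let $\s=[\fl,\fl]$, and let $S$ be the simply connected group with Lie
algebra $\s$. We regard the abelian subalgebra $\n$ as the space of linear
functions on $\n_-$. The variety $Y=\Om\cap\n_-$ is the $S$-orbit of
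$e_{-\theta}$. It is a $\C^*$-bundle $\pi:Y\to X$ over a compact Hermitian
symmetric space, and $\pi_*\cO_Y=\bigoplus_{b\in\Z}\cO_X(b)$.

\vskip8pt
\centerline{Table 1}
\vskip4pt
\centerline{\begin{tabular}{c|c|c|c|c|c|c}
$\g$&$m$&$k$&$\s$&$\dim\n$&$(\varpi|\varpi)$&$X$\\ \hline
$D_4$&$1$&$-2$&$so(6)$&$6$&$1$&$Gr(2,4)$\\
$E_6$&$2$&$-3$&$so(10)$&$16$&$4/3$&spinor tenfold\\
$E_7$&$3$&$-4$&$E_6$&$27$&$3/2$&Cayley plane
\end{tabular}}
\vskip8pt

In each case the dual Coxeter number of $\s$ is $4m$, and
\begin{equation}\label{numbers}
\begin{gathered}
\dim X=6m-2,\qquad K_X=\cO_X(-4m),\\
k(\varpi|\varpi)=-2m,\qquad (\varpi|2\rho)=\dim\n=h^\vee(\varpi|\varpi).
\end{gathered}
\end{equation}

Let $M$ be a $V$-module and let $L_0$ be its Sugawara operator. For $a\in\g$ with
$[\varpi,a]=ja$, put
\begin{equation}\label{flow}
a_n=a_{(n-j)}-k(\varpi|a)\delta_{n,0}.
\end{equation}
These operators satisfy the relations of $\widehat\g$ at level $k$. They define a
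new $V$-module $\sigma M$ on the space $M$ \cite{Li1}. We set
$$
H=L_0-\varpi_{(0)}.
$$
The eigenvalue of $H$ is called the \emph{conformal weight}, and that of
$\varpi_{(0)}$ is called the \emph{ghost number}. We have $[H,a_n]=-na_n$. By
\eqref{numbers}, the Sugawara operator $L_0^\sigma$ of $\sigma M$ and the action
of $\varpi$ on $\sigma M$ are
\begin{equation}\label{shift}
L_0^\sigma=H+\tfrac k2(\varpi|\varpi)=H-m,\qquad \varpi_0=\varpi_{(0)}+2m .
\end{equation}

From now on $V=\bigoplus_{n\ge0}V_n$ is graded by $H$. The currents in $\n$,
$\fl$, $\n_-$ have conformal weights $0$, $1$, $2$. The polynomial ring
$\cP=\C[\n_-]$ acts on $V$ through the commuting operators $\lambda_0$,
$\lambda\in\n$. By the PBW theorem each $V_n$ is a finitely generated
$\cP$-module, and $V_0=\cP\vac$.

We shall use the following known results. Let $\mathcal S$ be the Slodowy slice
at $e_{-\theta}$.

\begin{theorem}\label{known}
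{\rm (a)} {\rm(\cite[Proposition 3.4]{AKMPP})} $W_k(\g,\theta)=\C\vac$.

{\rm (b)} {\rm(\cite{Ar1}, \cite{Ar2})} The minimal quantum Hamiltonian reduction
of $V$ is $W_k(\g,\theta)$. The spectrum of its $C_2$-algebra is the
scheme-theoretic intersection $\Spec R_V\cap\mathcal S$.

{\rm (c)} {\rm(\cite[Theorem 3.1 and Table 1]{AM})} If $L(\mu)$ is a $V$-module
and $\mu$ is dominant integral for $\s$, then $\mu=0$ or $\mu=k\varpi$.
\end{theorem}

Concerning (c), the highest weights listed in \cite{AM} are $0$ and one weight
for each node of the Dynkin diagram, whose only negative label is at that node.
The weight attached to the node of $\varpi$ is $k\varpi$.

We also recall some facts from \cite{GMS}. A CDO on $Y$ is the enveloping algebra
of a vertex algebroid with $\D_0=\cO_Y$ whose weight one part is an extension of
$T_Y$ by $\Omega^1_Y$. It has the following properties.
\begin{enumerate}
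\item[(D1)] Each $\D_n$ has a canonical finite filtration, and
$$
\sum_nq^n\,{\rm gr}\,\D_n=\bigotimes_{j\ge1}{\rm Sym}_{q^j}(T_Y\oplus\Omega^1_Y).
$$
\item[(D2)] A nonzero graded ideal of $\D$ meets $\D_0$. (Apply annihilation
operators of the local $\beta\gamma$ system.)
\item[(D3)] The set of isomorphism classes of CDOs, if not empty, is a torsor
under $\mathbb H^1(Y,\Omega^2_Y\to\Omega_Y^{3,cl})$.
\end{enumerate}

\section{Localization at the collapsing level}\label{loc}

We begin with the geometric meaning of the collapse.

\begin{lemma}\label{scheme}
Over $\g\setminus\{0\}$, the scheme $\Spec R_V$ coincides with the reduced orbit
$\Om$.
\end{lemma}
\begin{proof}
By Theorem \ref{known} (a), (b), the intersection $\Spec R_V\cap\mathcal S$ is a
reduced point. It is stable under the contracting action on $\mathcal S$, so it
is $e_{-\theta}$. Let $G$ be the adjoint group. The action map
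$G\times\mathcal S\to\g$ is smooth, and the preimages of the two $G$-stable
schemes $\Spec R_V$ and $\overline{\mathbb O}_{\min}$ are both equal to
$G\times\{e_{-\theta}\}$. So the two schemes agree on the open set
$G\cdot\mathcal S$. The complement of this set is a closed $G$-stable cone which
does not meet $\Om$. Hence the complement is $\{0\}$.
\end{proof}

The next lemma is of a standard kind (cf.\ \cite[Section 3]{MSV}). We include a
proof.

\begin{lemma}\label{ore}
Let $0\ne f\in\cP$. Then $V_f=\cP[f^{-1}]\otimes_{\cP}V$ is a
$\Z_{\ge0}$-graded vertex algebra, graded by the action of $H$. The maps
$V\to V_f\to V_{ff'}$ are homomorphisms.
\end{lemma}
\begin{proof}
The modes $a_n$, the translation operator $T$ and the operator $H$ are
differential operators of order at most $2$ on the $\cP$-module $V$. Hence they
extend uniquely to $V_f$ and satisfy the same relations there. The operator $H$
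commutes with $\cP$, so it defines the grading of $V_f$.

Let $f(z)$ be the field obtained by substituting $\lambda(z)=\sum_n\lambda_nz^{-n}$
in $f$. For $N\in\Z$ define
$$
f(z)^N=\sum_{r\ge0}\binom Nr f^{N-r}\,(f(z)-f)^r .
$$
Every monomial in $(f(z)-f)^r$ contains at least $r$ modes $\lambda_n$ with
$n\ne0$, and all these modes commute. Therefore the coefficient of $z^s$ in
$(f(z)-f)^r$ kills the vectors of weight $n$ as soon as $r>2n+s$. So $f(z)^N$ is
a field on $V_f$, and $f(z)^N\vac$ is regular at $z=0$.

For $N\ge0$ this is the field of the vector $f^N\vac$ of weight $0$. Thus
$$
(z-w)^2[a(z),f(w)^N]=0\quad(a\in\g),\qquad [T,f(w)^N]=\partial_wf(w)^N .
$$
Multiply these identities on the left by $f^{-N}$ and apply them to a fixed
vector. Every coefficient is then a polynomial in $N$, because $f^{-N}a_nf^N$ and
$f^{-N}Tf^N$ are polynomials in $N$. So the identities hold for $N=-1$ as well.

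The constant term of $f(z)^{-1}$ is $f^{-1}(1+\nu)$, where $\nu$ commutes with
$f$ and is nilpotent in each weight. It follows that the currents and $f(z)^{-1}$
generate $V_f$ from $\vac$. The existence theorem \cite[Theorem 4.5]{K} now gives
the vertex algebra structure. The last assertion is clear from the construction.
\end{proof}

Thus the quasi-coherent sheaf defined by the $\cP$-module $V$ is a sheaf of
vertex algebras on $\n_-$. Let $\cV$ be its restriction to $\n_-\setminus\{0\}$.

\begin{prop}\label{cdo}
The sheaf $\cV$ is supported on $Y$ and is a CDO on $Y$. Up to isomorphism, it is
the only CDO on $Y$ whose isomorphism class is invariant under dilations.
\end{prop}
\begin{proof}
The space $C_2(V)$ lies in positive conformal weights. Hence $V_0$ is the weight
zero part of $R_V$, that is, the ring of functions on $\Spec R_V\cap\n_-$. The
grading by $H$ defines a $\C^*$-action on $\g$ with fixed locus $\n_-$. Since
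$\Om$ is smooth, its fixed point scheme is smooth. So Lemma \ref{scheme} gives
$\cV_0=\cO_Y$. A vertex algebra vanishes when its vacuum does, so $\cV$ is
supported on $Y$.

Let $e=e_\theta\in\n$ and $U=Y\cap\{e\ne0\}$. The group $S$ acts on $V$ and the
translates of $U$ cover $Y$, so we may work on $U$. Let
$\g=\bigoplus_{|j|\le1}\g_j$ be the minimal grading, defined by $\theta/2$. The
map $\beta\mapsto\theta-\beta$ exchanges the roots of $\g_{1/2}\cap\n$ with those
of $\g_{1/2}\cap\fl$, and these two spaces span $\g_{1/2}$. Choose bases
$\{x_i\}$ of the first and $\{y_i\}$ of the second, with
$[y_i,x_j]=\delta_{ij}e$.

The open subset $\{e\neq0\}$ of $\Om$ consists of the points
$c\exp(\ad u)e_{-\theta}$ with $c\ne0$ and $u\in\g_{1/2}\oplus\g_1$. The linear
functions $e,x_i,y_i,\theta$ are coordinates on it. By Lemma \ref{scheme},
$$
R_V[e^{-1}]=\C[e^{\pm1},x_i,y_i,\theta],\qquad \cO(U)=\C[e^{\pm1},x_i].
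$$
The natural map $R_V[e^{-1}]\to R_{V_e}$ is onto, since $e_{(-1)}$ induces
multiplication by $e$. Lifts of homogeneous generators of the $C_2$-algebra
strongly generate a $\Z_{\ge0}$-graded vertex algebra \cite{Li2}. Hence $V_e$ is
strongly generated by $\cO(U)$ and by the weight one fields $y_i$, $\theta$.

The fields $y_i$ and $\theta$ act on $\cO(U)$ as the vector fields
$$
e\,\partial_{x_i}\quad\text{and}\quad 2e\,\partial_e+\sum_ix_i\partial_{x_i},
$$
which form a basis of $T_U$. The map $\Omega^1(U)\to(V_e)_1$,
$f\,df'\mapsto f_{(-1)}Tf'$, is injective, because the first product with $y_i$
and $\theta$ recovers the pairing of a form with this basis. So $\cV_1$ is an
extension of $T_Y$ by $\Omega_Y^1$, and $\cV_0$ and $\cV_1$ generate $\cV$. The
CDO enveloping this vertex algebroid therefore maps onto $\cV$. The map is
injective by (D2).

The operator $\varpi_{(0)}$ integrates to a lift of the dilations to $\cV$, so the
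class of $\cV$ is invariant. By (D3), uniqueness follows if $H^0(Y,\Omega^3_Y)$
and $H^1(Y,\Omega_Y^2)$ have no nonzero invariants. The invariant part of
$\pi_*\Omega^p_Y$ is an extension of $\Omega_X^{p-1}$ by $\Omega^p_X$, whose
connecting maps are given by $c_1(\cO_X(1))$. We have $H^i(X,\Omega_X^p)=0$ for
$i\ne p$, and the map $H^1(X,\Omega^1_X)\to H^2(X,\Omega^2_X)$ is injective. So
both spaces of invariants vanish.
\end{proof}

From now on $\D=\cV$. The conformal weight and the ghost number of
Section \ref{setup} are then the natural grading of the CDO and the weight under
dilations.

\section{The cohomology of the sheaf $\D$}\label{coh}

We abbreviate $H^i(Y,\D)$ to $H^i$. These spaces are $V$-modules, since they are
computed by a \v Cech complex whose terms are sums of algebras $V_f$. The map
$V\to H^0$ is injective because $V$ is simple. Set
$$
M^0=H^0/V,\qquad M^i=H^i\quad(i\ge1).
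$$
If $\m\subset\cP$ is the ideal of the origin, then $M^i$ is the local cohomology
$H^{i+1}_\m(V)$. Each $V_n$ is a finitely generated graded $\cP$-module.
Therefore, in each conformal weight, the ghost numbers of $M^i$ are bounded
above, and each of them occurs with finite multiplicity.

Let $N$ be a subquotient of the $V$-module $H^i$, and let $N(n,b)$ be its
subspace of conformal weight $n$ and ghost number $b$. This is a
finite-dimensional $S$-module. Define
$$
c_0(N)=\dim N(0,-4m)^S,\qquad c_1(N)=\dim N(m,-2m)^S .
$$
Both numbers are additive in exact sequences.

\begin{lemma}\label{length}
The length of $M^i$ is at most $c_0(M^i)+c_1(M^i)$. If $N$ is an irreducible
subquotient of $M^i$, then either $\sigma N\simeq L(k\varpi)$ and $c_0(N)\ge1$, or
$\sigma N\simeq L(0)$ and $c_1(N)\ge1$.
\end{lemma}
\begin{proof}
Let $N$ be any nonzero subquotient of $M^i$. Take the lowest conformal weight
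occurring in $N$, then the largest ghost number in this conformal weight, and
then a highest weight vector $v$ for $\s$ in the resulting space. The operators
$\lambda_0$, $\lambda\in\n$, raise the ghost number. So $v$ is a highest weight
vector of $\sigma N$, and its weight $\mu$ is dominant integral for $\s$. The
module $L(\mu)$ is a subquotient of $\sigma N$. By Theorem \ref{known} (c),
$\mu=0$ or $\mu=k\varpi$. In both cases $v$ is $S$-invariant.

The operator $L_0^\sigma$ acts on $v$ by the Casimir eigenvalue
$$
\frac{(\mu|\mu+2\rho)}{2(k+h^\vee)} .
$$
By \eqref{numbers} this is $0$ for $\mu=0$ and $-m$ for $\mu=k\varpi$. Comparing
with \eqref{shift}, we find that $v\in N(m,-2m)$ in the first case and
$v\in N(0,-4m)$ in the second. Thus $c_0+c_1$ is positive on every nonzero
subquotient, and both assertions follow.
\end{proof}

It remains to compute $c_0$ and $c_1$. Let $\fk\subset\s$ be the Levi subalgebra
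of the stabilizer of $[e_{-\theta}]\in X$. Let $\fu$ be the sum of the positive
root spaces of $\s$ which are not in $\fk$. The fibres of $T_X$ and $\Omega_X^1$
are the irreducible $\fk$-modules $\fu$ and $\fu^*$. Their highest weights are the
highest root $\theta_\s$ of $\s$ and $-\alpha$, where $\alpha$ is the simple root
of $\s$ which is not a root of $\fk$.

Denote by $E_\nu$ the irreducible homogeneous bundle whose fibre has highest
weight $\nu$. Then $\cO_X(1)=E_\eta$, where $\eta$ is the fundamental weight of
$\s$ dual to $\alpha$. By Bott's theorem \cite{Bo}, the space $H^i(X,E_\nu)^S$ is
one-dimensional if $\nu+\rho_\s=w\rho_\s$ for an element $w$ of length $i$ in the
Weyl group of $\s$. Otherwise it is zero.

\begin{lemma}\label{casimir}
Let $\nu$ be a $\fk$-dominant weight which is a sum of $r\le m$ weights of
$\fu\oplus\fu^*$. Then $H^i(X,E_\nu(-2m))^S$ vanishes, except in two cases, in
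which it is one-dimensional:
\begin{enumerate}
\item $r=m$, $\nu=m\theta_\s$ and $i=2m-1$;
\item $r=m$, $\nu=-m\alpha$ and $i=4m-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{numbers}, the sum of the roots of $\fu$ is $4m\eta$. Each of these
$6m-2$ roots has scalar product $1$ with $\eta$. Hence
$$
\rho_\s=\rho_\fk+2m\eta,\qquad(\rho_\fk|\eta)=0,\qquad(2m\eta|2m\eta)=m(6m-2).
$$
If $E_\nu(-2m)$ has invariant cohomology, then $\nu+\rho_\fk$ is conjugate to
$\rho_\s$, so these two vectors have the same length. This prescribes the Casimir
eigenvalue:
\begin{equation}\label{cas}
(\nu|\nu+2\rho_\fk)=6m^2-2m .
\end{equation}
On the other hand, every weight $\beta$ of $\fu\oplus\fu^*$ satisfies
$$
(\beta|2\rho_\fk)\le(\theta_\s|2\rho_\fk)=2(4m-1)-4m=4m-2,
$$
with equality only for $\beta=\theta_\s$ and $\beta=-\alpha$. Moreover
$(\nu|\nu)\le2r^2$, with equality only if all $r$ summands coincide. Thus
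$$
(\nu|\nu+2\rho_\fk)\le2r^2+r(4m-2)\le6m^2-2m .
$$
So \eqref{cas} forces $r=m$ and $\nu\in\{m\theta_\s,-m\alpha\}$.

We check that $\xi=\rho_\s+m\theta_\s-2m\eta$ equals $w\rho_\s$ with $w$ of length
$2m-1$.
\begin{itemize}
\item For $so(6)$ we have $\rho_\s=(2,1,0)$ and $\xi=(1,2,0)$. The length is $1$.
\item For $so(10)$ we have $\rho_\s=(4,3,2,1,0)$ and $\xi=(4,3,0,-1,-2)$. The
length is $3$.
\item For $E_6$, in Bourbaki's numbering and with $\eta$ the first fundamental
weight, $\xi$ has labels $(-5,4,1,1,1,1)$. Applying $s_1,s_3,s_4,s_5,s_6$ in this
order, each time at a negative label, we obtain $\rho_\s$. The length is $5$.
\end{itemize}
This gives case (1). Case (2) follows by Serre duality, since
$E_{-m\alpha}(-2m)=E_{m\theta_\s}(-2m)^*\otimes K_X$ and $\dim X=6m-2$.
\end{proof}

\begin{prop}\label{count}
We have $c_0(H^i)=\delta_{i,6m-2}$ and
$c_1(H^i)=\delta_{i,2m-1}+\delta_{i,4m-1}$.
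\end{prop}
\begin{proof}
The morphism $\pi$ is affine, so we may compute on $X$. The part of $\pi_*\D_0$
of ghost number $-4m$ is $K_X$. This gives the first formula.

Let $\mathcal F$ be the part of $\pi_*\D_m$ of ghost number $-2m$. The filtration
(D1) and the exact sequence
$$
0\to\cO_Y\to T_Y\to\pi^*T_X\to0
$$
are equivariant for $S$ and for dilations. Hence $\mathcal F$ has a finite
equivariant filtration whose quotients are bundles $E_\nu(-2m)$, where $E_\nu$ is
a summand of a tensor product of $r\le m$ factors $T_X$ or $\Omega^1_X$. The terms
with $r=m$ are exactly the summands of ${\rm Sym}^m(T_X\oplus\Omega_X^1)$. Among
them, $E_{m\theta_\s}$ and $E_{-m\alpha}$ occur once each.

By Lemma \ref{casimir}, the quotients contribute one invariant class in degree
$2m-1$, one in degree $4m-1$, and nothing else. These degrees differ by
$2m\ge2$. So the two classes cannot cancel in the long exact sequences.
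\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Proposition \ref{cdo}. The integers $2m-1$, $4m-1$, $6m-2$
are positive and distinct. For every other $i$, including $i=0$, Proposition
\ref{count} gives $c_0(M^i)=c_1(M^i)=0$. Then $M^i=0$ by Lemma \ref{length}. In
particular $H^0=V$.

For $i=2m-1$ and $i=4m-1$ we have $(c_0,c_1)=(0,1)$. By Lemma \ref{length}, $H^i$
is irreducible and $\sigma H^i\simeq L(0)$. For $i=6m-2$ we have
$(c_0,c_1)=(1,0)$, and the same lemma gives $\sigma H^i\simeq L(k\varpi)$.
\end{proof}

\begin{cor}\label{states}
Let $Y$ be the cone of pure spinors.
\begin{enumerate}
\item The vertex algebra $H^0$ is simple. It is strongly generated by $16$ fields
of conformal weight $0$, $46$ fields of weight $1$, and $16$ fields of weight $2$.
\item The spaces $H^3$ and $H^7$ vanish in conformal weights $0$ and $1$. In
weight $n\ge2$ each of them is a finite-dimensional $E_6$-module, isomorphic to
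the subspace of $V_{-3}(E_6)$ of Sugawara weight $n-2$. In particular, each has
dimension $1$ in weight $2$ and dimension $78$ in weight $3$.
\end{enumerate}
\end{cor}
\begin{proof}
This follows from Theorem \ref{main} and \eqref{shift}.
\end{proof}

\begin{rem}
The characters of the modules in Theorem \ref{main} are known explicitly
\cite{BKK}. We shall not need these formulas.
\end{rem}

\section{The partition function of pure spinors}\label{pf}

In this section $m=2$. Let $P$ be the weight lattice of $\s=so(10)$. For a module
$N$ as above, let
$$
\ch N=\sum_{n,b}q^nt^b\,\ch_\s N(n,b).
$$
A bar denotes the involution $e^\mu\mapsto e^{-\mu}$ of $\Z[P]$. Set
$$
\Theta=\prod_\mu\vartheta(te^\mu),\qquad Z=\ch H^0-\ch H^3,\qquad
F=\Theta Z=\sum_{n\in\Z}F_nt^n,
$$
where $\mu$ runs over the weights of $\n$. The $\cP$-modules $V_n$ are finitely
generated, and $H^3$ is finite-dimensional in each conformal weight. Hence the
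coefficient of each power of $q$ in $Z$ is a rational function of $t$, with
denominator $\prod_\mu(1-te^\mu)$. The coefficient of each power of $q$ in $F$ is
a Laurent polynomial in $t$.

We first prove the two symmetries which are called field-antifield symmetry and
$*$-conjugation in \cite{AABN}.

\begin{prop}\label{symm}
We have
\begin{equation}\label{two}
Z(q,t)=-t^{-8}\,\overline Z(q,1/t),\qquad Z(q,t)=-q^2t^{-4}\,\overline Z(q,q/t).
\end{equation}
The first is an identity of rational functions at each order in $q$, and the
second is an identity of formal series. Consequently
\begin{equation}\label{period}
F_{n+12}=q^{n+2}F_n .
\end{equation}
\end{prop}
\begin{proof}
For a finitely generated graded $\cP$-module $N$ with a compatible torus action,
$\ch N$ and $\sum_i(-1)^i\ch H^i_\m(N)$ are expansions of the same rational
function. Indeed, this is clear for free modules, and the general case follows by
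taking a free resolution. Theorem \ref{main} therefore gives
\begin{equation}\label{serre}
\ch H^0+\ch H^{10}=2\ch H^3
\end{equation}
as rational functions.

The module $\sigma V$ is irreducible, and its top has lowest weight $-k\varpi$.
So it is the twist of $L(k\varpi)$ by the Chevalley involution. This involution
preserves $L(0)$. In view of \eqref{shift}, the operation
$\Phi(q,t)\mapsto t^{-8}\overline\Phi(q,1/t)$ sends $\ch H^0$ to $\ch H^{10}$ and
fixes $\ch H^3$. Together with \eqref{serre}, this proves the first identity.

Both $\ch V$ and $\Theta$ lie in $\Z[P][[t,q/t]]$. On this ring, and on its
localization at $t$ and $q$, we have the involution
$\iota:\Phi(q,t)\mapsto\overline\Phi(q,q/t)$. It fixes $\Theta$. The series
$\iota(\ch V)$ is the character of $V$ with respect to the Sugawara grading,
because the Sugawara eigenspaces of $V$ are self-dual $\g$-modules. By Theorem
\ref{main} and \eqref{shift},
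$$
Z=\ch V-q^2t^{-4}\,\iota(\ch V).
$$
Applying $\iota$, we obtain the second identity.

Since $\overline\Theta(q,1/t)=t^{-16}\Theta(q,t)$, the identities \eqref{two}
become
$$
\overline F_n=-F_{8-n},\qquad q^n\overline F_n=-q^{-2}F_{-n-4}.
$$
Eliminating $\overline F_n$, we get \eqref{period}.
\end{proof}

Let $\varepsilon_1,\dots,\varepsilon_5$ be the standard basis of the weight space
of $so(10)$, and put $y_i=e^{\varepsilon_i-2\eta}$. Let $\widetilde F$ be the right
hand side of \eqref{closed}.

\begin{lemma}\label{value}
At $t=e^{-\eta}$, both $F$ and $\widetilde F$ are equal to
$\prod_{i=1}^5\vartheta(y_i)$.
\end{lemma}
\begin{proof}
The equation $te^\eta=1$ defines the stabilizer of the point $p=e_{-\theta}\in Y$
in a maximal torus of $S\times\C^*$. The term $\Theta\ch H^3$ vanishes on this
stabilizer.

Using a free resolution, we see that the value of
$\ch V_n\cdot\prod_\mu(1-te^\mu)$ at $t=e^{-\eta}$ is
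$\sum_i(-1)^i\ch{\rm Tor}_i^{\cP}(V_n,\C_p)$. This depends only on the sheaf
$\D_n$ near $p$, and it is additive in exact sequences. For a vector bundle on $Y$
it is the character of the fibre at $p$, multiplied by $\prod(1-y)$, where $y$ runs
over the weights of the conormal space of $Y$ in $\n_-$.

The conormal space has the five weights $te^{\varepsilon_i-\eta}=y_i$. The
cotangent space of $Y$ has the other eleven weights $te^\mu$. By (D1), the
contribution of the fibres of ${\rm gr}\,\D$ cancels the factors
$(1-q^jte^\mu)(1-q^jt^{-1}e^{-\mu})$, $j\ge1$, of $\Theta$ for these eleven
weights. What remains is $\prod_i\vartheta(y_i)$. This proves the assertion for
$F$.

For $\widetilde F$, write $x-n\eta=\sum_ia_i(\varepsilon_i-2\eta)$. As $x$ runs
over $n\eta+Q$, the vector $a$ runs over $\Z^5\cup(\frac12+\Z)^5$. Put
$|a|=\sum_ia_i$ and $u=2n-3|a|$. Then $t^ne^x$ specializes to
$y^a=\prod_iy_i^{a_i}$, and
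$$
\frac{(x|x)}2+\frac{n(n-8)}{24}=\sum_i\frac{a_i(a_i-1)}2+\frac{u(u-1)}6 .
$$
Fix $a$ and consider $\sum_n\epsilon(n)q^{u(u-1)/6}$.

If $a\in(\frac12+\Z)^5$, the substitution $u\mapsto1-u$ permutes the terms and
replaces $n$ by an integer congruent to $2-n$ modulo $3$. It changes the sign of
$\epsilon(n)$, so the sum is zero.

If $a\in\Z^5$, the terms with $\epsilon(n)=1$ are those with $u=3j$ and
$j\equiv|a|\pmod2$. The terms with $\epsilon(n)=-1$ are those with $u=1-3j$ and
$j\not\equiv|a|\pmod2$. By Euler's pentagonal number theorem the sum is
$$
(-1)^{|a|}\sum_{j\in\Z}(-1)^jq^{j(3j-1)/2}=(-1)^{|a|}\varphi .
$$
Hence $\widetilde F$ specializes to
$\varphi^{-5}\sum_{a\in\Z^5}(-1)^{|a|}q^{\sum_ia_i(a_i-1)/2}y^a$. This equals
$\prod_i\vartheta(y_i)$ by Jacobi's triple product identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
The series $\widetilde F$ satisfies \eqref{period}, because $12\eta\in Q$ and
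$$
(n+12)(n+4)-n(n-8)=24(n+2).
$$
So $F-\widetilde F$ satisfies \eqref{period} too. It is invariant under the Weyl
group of $\s$. By Lemma \ref{value}, it therefore vanishes at the $16$ distinct
points $t=e^{-\mu}$.

Suppose that $F\ne\widetilde F$, and let $D(t)$ be the coefficient of the lowest
power of $q$ in $F-\widetilde F$. This is a nonzero Laurent polynomial. If $t^n$
occurs in $D$, then \eqref{period} gives $n+2\ge0$ and $n-10\le0$, since otherwise
$t^{n+12}$ or $t^{n-12}$ would occur with a lower power of $q$. Thus $D$ has at
most $12$ nonzero roots in the fraction field of $\Z[P]$. This is a contradiction.
\end{proof}

\begin{example}
Put all $e^\mu$ equal to $1$. The first two orders of \eqref{closed} are
\begin{align*}
(1-t)^{16}Z={}&1-10t^2+16t^3-16t^5+10t^6-t^8\\
&+q\,(46-144t+116t^2+16t^3-16t^5-116t^6+144t^7-46t^8)\\
&+O(q^2).
\end{align*}
The first line is the numerator of the Hilbert series of the cone of pure
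spinors. The coefficient $46$ counts the Lorentz currents and the ghost number
current.
\end{example}

\begin{thebibliography}{AKMPP}

\bibitem[AKMPP]{AKMPP} D. Adamovi\'c, V. G. Kac, P. M\"oseneder Frajria, P. Papi,
O. Per\v se, \emph{Conformal embeddings of affine vertex algebras in minimal
$W$-algebras I: structural results}, J. Algebra {\bf 500} (2018), 117--152.

\bibitem[AABN]{AABN} Y. Aisaka, E. A. Arroyo, N. Berkovits, N. Nekrasov,
\emph{Pure spinor partition function and the massive superstring spectrum},
JHEP {\bf 08} (2008), 050.

\bibitem[Ar1]{Ar1} T. Arakawa, \emph{Representation theory of superconformal
algebras and the Kac--Roan--Wakimoto conjecture}, Duke Math. J. {\bf 130} (2005),
435--478.

\bibitem[Ar2]{Ar2} T. Arakawa, \emph{Associated varieties of modules over
Kac--Moody algebras and $C_2$-cofiniteness of $W$-algebras}, Int. Math. Res. Not.
(2015), 11605--11666.

\bibitem[AMa]{AMa} T. Arakawa, F. Malikov, \emph{A chiral Borel--Weil--Bott
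theorem}, Adv. Math. {\bf 229} (2012), 2908--2949.

\bibitem[AM]{AM} T. Arakawa, A. Moreau, \emph{Joseph ideals and lisse minimal
$W$-algebras}, J. Inst. Math. Jussieu {\bf 17} (2018), 397--417.

\bibitem[BMR]{BMR} C. Beem, C. Meneghelli, L. Rastelli, \emph{Free field
realizations from the Higgs branch}, JHEP {\bf 09} (2019), 058.

\bibitem[Be]{Be} N. Berkovits, \emph{Super-Poincar\'e covariant quantization of
the superstring}, JHEP {\bf 04} (2000), 018.

\bibitem[BKK]{BKK} R. Bezrukavnikov, V. Kac, V. Krylov, \emph{Subregular nilpotent
orbits and explicit character formulas for modules over affine Lie algebras},
Pure Appl. Math. Q. {\bf 20} (2024).

\bibitem[Bo]{Bo} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math.
{\bf 66} (1957), 203--248.

\bibitem[ELS]{ELS} R. Eager, G. Lockhart, E. Sharpe, \emph{Hidden exceptional
symmetry in the pure spinor superstring}, Phys. Rev. D {\bf 101} (2020), 026006.

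\bibitem[GMS]{GMS} V. Gorbounov, F. Malikov, V. Schechtman, \emph{Gerbes of chiral
differential operators II. Vertex algebroids}, Invent. Math. {\bf 155} (2004),
605--680.

\bibitem[K]{K} V. G. Kac, \emph{Vertex algebras for beginners}, 2nd ed., Amer.
Math. Soc., 1998.

\bibitem[LSS]{LSS} T. Levasseur, S. P. Smith, J. T. Stafford, \emph{The minimal
nilpotent orbit, the Joseph ideal, and differential operators}, J. Algebra
{\bf 116} (1988), 480--501.

\bibitem[Li1]{Li1} H. Li, \emph{The physics superselection principle in vertex
operator algebra theory}, J. Algebra {\bf 196} (1997), 436--457.

\bibitem[Li2]{Li2} H. Li, \emph{Abelianizing vertex algebras}, Comm. Math. Phys.
{\bf 259} (2005), 391--411.

\bibitem[MSV]{MSV} F. Malikov, V. Schechtman, A. Vaintrob, \emph{Chiral de Rham
complex}, Comm. Math. Phys. {\bf 204} (1999), 439--473.

\bibitem[Mo]{Mo} M. V. Movshev, \emph{Local algebra and string theory},
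arXiv:1511.04743.

\bibitem[N]{N} N. Nekrasov, \emph{Lectures on curved beta-gamma systems, pure
spinors, and anomalies}, arXiv:hep-th/0511008.

\bibitem[W]{W} E. Witten, \emph{Two-dimensional models with $(0,2)$ supersymmetry:
perturbative aspects}, Adv. Theor. Math. Phys. {\bf 11} (2007), 1--63.

\end{thebibliography}
\end{document}
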